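\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{enumerate}
\usepackage{stmaryrd}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\CW}{C_{\textup{WSK}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Secret-Key Generation Is Almost Always Possible Against Low-Dimensional Eavesdroppers}
\author{Claude}
\date{Autonomous unpublished manuscript}
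\maketitle

\begin{abstract}
The known tests for whether a source yields a secret key by public discussion compare the strength of the legitimate correlation with the accuracy of the eavesdropper. In this paper, we show that, below an explicit threshold on the size of her observation, her accuracy is almost never relevant. Specifically, for every dependent pair $(X,Y)$, the secret-key capacity is positive against almost every eavesdropper in the following models: (i) finite sources with $|\cZ|\leq|\cX|+|\cY|-3$, (ii) complex Gaussian sources with $\dim Z\leq\dim X+\dim Y-1$, and (iii) real Gaussian sources with $\dim Z\leq\dim X+\dim Y-2$. The threshold is optimal for models (ii) and (iii), where the result holds even if the eavesdropper has no noise, and for model (i) when one terminal is binary. In particular, almost every distribution on three alphabets of the same size $d\geq3$ yields a key. All these results follow from one criterion: a key exists whenever two centered complex functions $a(X)$ and $b(Y)$ have the same conditional expectation given $Z$ and a correlation that is not a nonnegative real number. A preprocessing step of fixed length turns the phase of this correlation into an advantage over the eavesdropper, after which polar codes extract the key with quasi-linear complexity.
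\end{abstract}

\section{Introduction}

In the source model of Maurer~\cite{Maurer93} and Ahlswede and Csisz\'ar~\cite{Ahlswede93}, Alice, Bob, and an eavesdropper, Eve, observe independent repetitions of a triple $(X,Y,Z)$. Alice and Bob talk over a public channel and try to agree on a key that Eve does not know. When $X\to Y\to Z$, the largest key rate is $I(X;Y)-I(X;Z)$, and Chou, Bloch, and Abbe~\cite{Chou15} attain it with polar codes for binary $X$. Their scheme also runs on non-degraded sources, provided that this difference is positive. For a general source, however, a more basic question is open: can any key be generated?

Maurer~\cite{Maurer93} discovered that interaction may produce a key even when Eve is better informed than both legitimate users, and Maurer and Wolf~\cite{Maurer99} determined when this happens for several structured families. Orlitsky and Wigderson~\cite{Orlitsky93}, and Gohari, G\"unl\"u, and Kramer~\cite{Gohari20}, gave necessary and sufficient conditions for general finite sources, but these involve a search over arbitrarily many copies of the source. The conditions that can be evaluated, such as the single-symbol test of~\cite{Gohari20} or the secret-bit fraction of~\cite{Jones08}, are inequalities, which hold when Eve is weak enough relative to the correlation between $X$ and $Y$. In the opposite direction, no key exists if Eve can simulate a variable that makes $X$ and $Y$ conditionally independent~\cite{Ahlswede93,Maurer99}, or is merely less noisy than such a variable~\cite{Gohari10,Gohari20}. The latter fact was recently used to prove that bound information exists~\cite{Pauwels26}. These results suggest that the sources with a key and those without one fill two regions, and that an accurate Eve facing weakly correlated users lies well inside the second.

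This paper shows that, unless Eve's observation is large, the second region has measure zero. Our main contribution is the following criterion. If $a(X)$ and $b(Y)$ are centered complex functions such that
\begin{equation}\label{eq:intro}
\E[a|Z]=\E[b|Z]\quad\text{and}\quad\E[a\bar b]\notin[0,\infty),
\end{equation}
then the secret-key capacity is positive. The first condition is a linear system, which has solutions whenever Eve's observation is small enough. The second only asks that a complex number avoid a half-line, and it is indifferent to the magnitude of that number. We derive the following consequences, each of which holds for \emph{every} dependent pair $(X,Y)$.
\begin{itemize}
\item For finite sources with $|\cZ|\leq|\cX|+|\cY|-3$, the capacity is positive for almost every channel from $(X,Y)$ to $Z$. For full-support pairs with binary $X$, the main setting of~\cite{Chou15}, this bound on $|\cZ|$ is optimal.
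\item For Gaussian sources, we find the exact number of linear measurements that a generic eavesdropper needs to prevent key generation. In the complex case, she needs as many dimensions as Alice and Bob together.
\item For Gaussian sources and a noiseless linear eavesdropper, we determine exactly when the capacity is positive, in all dimensions.
\end{itemize}
Thus, for three ternary alphabets, a key exists for almost every source, including those for which $X$ and $Y$ are nearly independent and $Z=X$ with probability close to one. As a by-product, no bounded number of copies suffices in the test of~\cite{Gohari20}, even for $|\cX|=|\cZ|=2$ and $|\cY|=3$.

Our scheme ends with Maurer's repetition protocol~\cite{Maurer93}, and Lemma~\ref{lem:adv}, which analyzes it, is a second-order form of the criterion of~\cite{Gohari20}. What is new, to our knowledge, is criterion~\eqref{eq:intro} and the thresholds that follow from it. The closest earlier construction is that of Pauwels, Gisin, and Renner~\cite[Th.~2]{Pauwels26}, who obtain a key from a cyclically symmetric ternary family by filtering several copies with parity-check codes. Their eavesdropper has seven symbols, and their result neither implies ours nor follows from it. Mishra and Senthilkumar~\cite{Mishra26} observe that a Bargmann phase of a quantum eavesdropper's states obstructs their converse, and ask whether a protocol can exploit it. The phases in Examples~\ref{ex:cyclic} and~\ref{ex:scalar} are classical analogues, although we do not treat their quantum problem. Turning a small defect of positivity into a large one by taking tensor powers is a standard idea, see for instance~\cite{Muller16}. For Gaussian vectors, the one-way key capacity is known~\cite{Watanabe11}, as are antenna thresholds for the wiretap channel without discussion~\cite{Khisti10}.

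Two limitations should be stated at the outset. Our results concern the positivity of the capacity and not its value, and the rates that we obtain may be extremely small. Moreover, when $|\cX|\geq3$ and $|\cY|\geq3$, we do not find the exact threshold on $|\cZ|$. We only show that generic positivity holds up to $|\cX|+|\cY|-3$ and fails from $(|\cX|-1)(|\cY|-1)+1$ onward.

Section~\ref{sec:prelim} sets up the problem. Section~\ref{sec:phase} gives the criterion and the coding scheme. Sections~\ref{sec:finite} and~\ref{sec:gauss} treat finite and Gaussian sources, respectively, and Section~\ref{sec:multi} applies the results to several terminals. The converse constructions are in the appendices.

\section{Secret-Key Generation with an Eavesdropper}\label{sec:prelim}

We write $\llbracket1,n\rrbracket\triangleq\{1,\ldots,n\}$ and $X^{1:N}\triangleq(X^1,\ldots,X^N)$. Entropies are in bits, and $H_b$ is the binary entropy function. The complex conjugate of $\zeta$ is $\bar\zeta$, and the conjugate transpose of a matrix $M$ is $M^*$. A random variable is \emph{centered} if its mean is zero. A source is a triple $(X,Y,Z)$ with values in standard Borel spaces, whose distribution is known to all parties.

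\begin{defn}
In a secret-key generation strategy of length $N$, Alice, Bob, and Eve observe $X^{1:N}$, $Y^{1:N}$, and $Z^{1:N}$, which consist of $N$ independent copies of the source. Alice and Bob may use independent private randomness. They exchange finitely many finite-valued messages over an authenticated public channel, and $\mathbf F$ denotes the transcript. They then output $K$ and $\widehat K$, respectively, in a finite set $\mathcal K$.
\end{defn}

\begin{defn}\label{def:cap}
A rate $R$ is achievable if there are strategies with $\liminf_N\frac1N\log|\mathcal K|\geq R$ and
\begin{align*}
\mathbb P[K\neq\widehat K]&\to0,&&\text{(reliability)}\\
I(K;Z^{1:N}\mathbf F)&\to0,&&\text{(strong secrecy)}\\
\log|\mathcal K|-H(K)&\to0.&&\text{(uniformity)}
\end{align*}
The secret-key capacity $\CW$ is the supremum of the achievable rates.
\end{defn}

We use one known achievability result and one known converse.

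\begin{thm}[\!\!\cite{Maurer93,Ahlswede93,Maurer00}, {\cite[Th.~2]{Chou15}}]\label{thm:oneway}
For a finite source with binary $X$, every rate below $H(X|Z)-H(X|Y)$ is achievable with one-way communication from Alice. If Alice and Bob share a secret seed of vanishing rate, these rates are achieved by a polar coding scheme that processes $k$ blocks of length $N$ with complexity $O(kN\log N)$. In both cases, Alice's key and messages depend only on her observations and on randomness independent of the source.
\end{thm}

\begin{prop}[\!\!\cite{Ahlswede93,Maurer99}]\label{prop:sep}
If some channel from $Z$ produces a variable $J$ such that $X$ and $Y$ are independent given $J$, then $\CW=0$.
\end{prop}
\begin{proof}
We recall the argument, which is valid for any alphabets. Public discussion preserves conditional independence, so that $I(K;\widehat K|J^{1:N}\mathbf F)=0$. Hence,
\[
H(K|Z^{1:N}\mathbf F)\leq H(K|J^{1:N}\mathbf F)\leq H(K|\widehat K),
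\]
and Fano's inequality excludes positive rates.
\end{proof}

\section{A Phase Criterion for Positive Capacity}\label{sec:phase}

We state the criterion in Section~\ref{sec:crit}, describe the coding scheme in Section~\ref{sec:scheme}, and analyze it in Section~\ref{sec:analysis}.

\subsection{Statement of the criterion}\label{sec:crit}

\begin{thm}\label{thm:phase}
Consider any source $(X,Y,Z)$. Assume that there are centered, square-integrable, complex-valued functions $a(X)$ and $b(Y)$ such that
\[
\E[a|Z]=\E[b|Z]\ \text{a.s.}\quad\text{and}\quad\zeta\triangleq\E[a\bar b]\notin[0,\infty).
\]
Then $\CW>0$. Moreover, a positive rate is achieved by a preprocessing step on blocks of fixed length, followed by either scheme of Theorem~\ref{thm:oneway}.
\end{thm}
\begin{proof}
See Section~\ref{sec:analysis}.
\end{proof}

\begin{rem}
If a variable $J$ as in Proposition~\ref{prop:sep} exists, then $\E[a|Z]=\E[b|Z]$ implies $\E[a|J]=\E[b|J]$, and thus $\zeta=\E\big[|\E[a|J]|^2\big]\geq0$. Theorem~\ref{thm:phase} says that any departure from this positivity, however small, can be converted into a key.
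\end{rem}

\begin{ex}\label{ex:cyclic}
Let $X$ be uniform on $\mathbb Z_q$, let $Y$ and $Z$ take values in $\mathbb Z_q$, and assume that $(Y-X,Z-X)$ is independent of $X$. Let $\omega\neq1$ be a $q$-th root of unity. Then $\CW>0$ whenever
\[
\E[\omega^{X-Y}]\,\E[\omega^{Y-Z}]\,\E[\omega^{Z-X}]\notin[0,\infty).
\]
Indeed, $a\triangleq\omega^X/\E[\omega^{X-Z}]$ and $b\triangleq\omega^Y/\E[\omega^{Y-Z}]$ both have conditional expectation $\omega^Z$, and $\E[a\bar b]$ is a positive multiple of the product above.
\end{ex}

\begin{ex}\label{ex:scalar}
Let $X$, $Y$, $Z$ be jointly circularly symmetric complex Gaussian scalars of unit variance. With $a\triangleq X/\E[X\bar Z]$ and $b\triangleq Y/\E[Y\bar Z]$, we obtain in the same way that $\CW>0$ whenever
\[
\E[X\bar Y]\,\E[Y\bar Z]\,\E[Z\bar X]\notin[0,\infty).
\]
\end{ex}

\subsection{Coding scheme}\label{sec:scheme}

The scheme has three stages. First, Alice and Bob multiply the values of $a$ and $b$, respectively, over $n$ samples. This preserves the equality of Eve's two estimates and replaces $\zeta$ by $\zeta^n$, whose real part is negative for a suitable $n$. The real or the imaginary parts of the products then give, after a change of sign, two positively correlated real variables whose sum has conditional mean zero given Eve's observations. Second, Alice and Bob encode these variables in two slightly biased bits. When the bits agree, Eve's observations carry no first-order information about their value, and a repetition code turns this fact into an advantage. Third, they apply Theorem~\ref{thm:oneway}.

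The first stage supplies bounded centered real functions $f(X^{1:n})$ and $g(Y^{1:n})$. These functions, a constant $\delta>0$, and an integer $\ell$ are chosen in Section~\ref{sec:analysis}, and they depend only on the source. Algorithms~\ref{alg:A} and~\ref{alg:B} convert $n\ell$ samples into one sample $(\widetilde X,\widetilde Y)$ of a new source with binary $\widetilde X$.

\begin{algorithm}
\caption{Alice's preprocessing algorithm}\label{alg:A}
\begin{algorithmic}[1]
\REQUIRE The observations $X_i^{1:n}$, $i\in\llbracket1,\ell\rrbracket$.
\STATE Draw $C$ uniformly from $\{-1,+1\}$
\FOR{Block $i=1$ to $\ell$}
\STATE Draw $A_i\in\{-1,+1\}$ with mean $\delta f(X_i^{1:n})$
\STATE Transmit $M_i\leftarrow CA_i$ publicly
\ENDFOR
\STATE Receive the flag $D$ from Bob
\RETURN $\widetilde X\leftarrow C$ if $D=1$, and $\widetilde X\leftarrow+1$ otherwise
\end{algorithmic}
\end{algorithm}

\begin{algorithm}
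\caption{Bob's preprocessing algorithm}\label{alg:B}
\begin{algorithmic}[1]
\REQUIRE The observations $Y_i^{1:n}$ and the messages $M_i$, $i\in\llbracket1,\ell\rrbracket$.
\FOR{Block $i=1$ to $\ell$}
\STATE Draw $B_i\in\{-1,+1\}$ with mean $\delta g(Y_i^{1:n})$
\ENDFOR
\STATE $D\leftarrow1$ if $M_1B_1=\cdots=M_\ell B_\ell$, and $D\leftarrow0$ otherwise
\STATE Transmit $D$ publicly
\RETURN $\widetilde Y\leftarrow M_1B_1$ if $D=1$, and $\widetilde Y\leftarrow0$ otherwise
\end{algorithmic}
\end{algorithm}

Eve's corresponding observation is
\[
\widetilde Z\triangleq\big(Z_1^{1:n},\ldots,Z_\ell^{1:n},M_1,\ldots,M_\ell,D\big).
\]
Since $n$ and $\ell$ are constants, the preprocessing takes constant time per sample. With the polar scheme of Theorem~\ref{thm:oneway} as the last stage, the overall complexity is therefore quasi-linear.

\subsection{Analysis of coding scheme: Proof of Theorem~\ref{thm:phase}}\label{sec:analysis}

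\subsubsection{Rotation of the phase}
Let $\theta\triangleq|\arg\zeta|\in(0,\pi]$ and $n\triangleq\lfloor\pi/(2\theta)\rfloor+1$. Then $n\theta\in(\pi/2,3\pi/2)$, so that $\re\zeta^n<0$. Define
\[
a_n\triangleq\prod_{j=1}^na(X^j),\qquad b_n\triangleq\prod_{j=1}^nb(Y^j).
\]
These variables are centered and square-integrable. By independence of the samples,
\[
\E[a_n|Z^{1:n}]=\prod_{j=1}^n\E[a(X^j)|Z^j]=\E[b_n|Z^{1:n}],
\]
and
\[
\E[\re a_n\re b_n]+\E[\im a_n\im b_n]=\re\zeta^n<0.
\]
One of the two terms on the left is negative. Accordingly, let $(f,g)$ be $(\re a_n,-\re b_n)$ or $(\im a_n,-\im b_n)$. Then $\E[f+g|Z^{1:n}]=0$ and $\E[fg]>0$, so that
\begin{equation}\label{eq:second}
\E\Big[\big(\E[f+g|Z^{1:n}]\big)^2\Big]<4\,\E[fg].
\end{equation}
Both sides of~\eqref{eq:second} are continuous in $(f,g)$ for the $L^2$ norm. After truncating and centering again, we may thus assume that $f$ and $g$ are bounded, centered, and satisfy~\eqref{eq:second}.

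\subsubsection{Advantage distillation}
\begin{lem}\label{lem:adv}
Let $f(X^{1:n})$ and $g(Y^{1:n})$ be bounded centered real functions that satisfy~\eqref{eq:second}. For $\delta$ small enough, and then $\ell$ large enough, Algorithms~\ref{alg:A} and~\ref{alg:B} give
\[
H(\widetilde X|\widetilde Z)>H(\widetilde X|\widetilde Y).
\]
\end{lem}
\begin{proof}
Consider one block, and let $U$ denote Eve's $n$ observations in it. Define $h(U)\triangleq\E[f+g|U]$ and $c(U)\triangleq\E[fg|U]$. For $s\in\{-1,+1\}$,
\[
r_s(U)\triangleq\mathbb P[A=B=s|U]=\tfrac14\big(1+s\delta h(U)+\delta^2c(U)\big).
\]
Define $\rho\triangleq\mathbb P[A\neq B]$ and $\varphi\triangleq2\,\E\big[\sqrt{r_{+1}r_{-1}}\big]$. Since $h$ and $c$ are bounded,
\begin{align*}
\rho&=\tfrac12\big(1-\delta^2\E[fg]\big),\\
\varphi&=\tfrac12\,\E\Big[\sqrt{(1+\delta^2c)^2-\delta^2h^2}\Big]\\
&=\tfrac12\big(1+\delta^2\E[fg]-\tfrac12\delta^2\E[h^2]\big)+O(\delta^4).
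\end{align*}
Hence $\varphi-\rho=\delta^2(\E[fg]-\E[h^2]/4)+O(\delta^4)$. By~\eqref{eq:second}, we can fix $\delta>0$ such that $\varphi>\rho>0$ and such that $\lambda(U)\triangleq\ln(r_{+1}(U)/r_{-1}(U))$ satisfies $|\lambda|\leq1$.

The event $\{D=1\}$ is the disjoint union of the event $\mathcal G$ that $A_i=B_i$ for all $i$ and the event that $A_i\neq B_i$ for all $i$. We have $\widetilde Y=\widetilde X$ on $\mathcal G$, the second event has probability $\rho^\ell$, and $\widetilde X$ is constant on $\{D=0\}$. With $P\triangleq\mathbb P[D=1]$, Fano's inequality and $H_b(t)\leq t\log(e/t)$ give
\begin{equation}\label{eq:bob}
H(\widetilde X|\widetilde Y)\leq P\,H_b(\rho^\ell/P)\leq\rho^\ell\log(e\rho^{-\ell}).
\end{equation}

We now turn to Eve. Given $U_1,\ldots,U_\ell$, the probability that $\mathcal G$ occurs, $C=\gamma$, and $(M_1,\ldots,M_\ell)=m$ is $q_\gamma/2$, where $q_\gamma\triangleq\prod_ir_{\gamma m_i}(U_i)$. Let $\Lambda\triangleq\sum_im_i\lambda(U_i)=\ln(q_{+1}/q_{-1})$. Then,
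\begin{align}
H(\widetilde X|\widetilde Z)
&\stackrel{(a)}{\geq}\sum_m\E\big[\min(q_{+1},q_{-1})\big]\nonumber\\
&=\sum_m\E\big[\sqrt{q_{+1}q_{-1}}\,e^{-|\Lambda|/2}\big]\nonumber\\
&\stackrel{(b)}{\geq}\varphi^\ell e^{-\sqrt\ell/2}.\label{eq:eve}
\end{align}
For $(a)$, we condition further on the indicator of $\mathcal G$, keep only the contribution of $\mathcal G$, and use $H_b(t)\geq2\min(t,1-t)$. For $(b)$, note that the weight $\sqrt{q_{+1}q_{-1}}$ does not depend on $m$ and has total mass $\varphi^\ell$. Once it is normalized, the $m_i$ are independent uniform signs, independent of the $U_i$. The mean of $|\Lambda|$ is then at most $\sqrt\ell$, and Jensen's inequality applies.

Since $\varphi>\rho$, the right side of~\eqref{eq:eve} exceeds that of~\eqref{eq:bob} for $\ell$ large enough.
\end{proof}

\subsubsection{Key extraction}
If $\widetilde Z$ is finite, Theorem~\ref{thm:oneway} applies to $(\widetilde X,\widetilde Y,\widetilde Z)$ and gives
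\[
\CW\geq\frac{H(\widetilde X|\widetilde Z)-H(\widetilde X|\widetilde Y)}{n\ell}>0.
\]
Otherwise, we replace $\widetilde Z$ by a stronger finite observation, as in channel upgrading~\cite{Tal13}. Let $\Pi\triangleq\mathbb P[\widetilde X=+1|\widetilde Z]$ and fix an integer $Q$. Given $\widetilde Z$, let $\widehat Z$ be a random rounding of $\Pi$ to an adjacent multiple of $1/Q$, with conditional mean $\Pi$. Couple it with $\widetilde X$ so that $\mathbb P[\widetilde X=+1|\widetilde Z,\widehat Z]=\widehat Z$, which leaves the law of $(\widetilde X,\widetilde Z)$ unchanged. Then $\widetilde X\to\widehat Z\to\widetilde Z$, and
\[
H(\widetilde X|\widehat Z)=\E[H_b(\widehat Z)]\xrightarrow{Q\to\infty}H(\widetilde X|\widetilde Z).
\]
For $Q$ large, Theorem~\ref{thm:oneway} gives a positive rate against $\widehat Z$. The key and the messages of this last stage depend on the source only through Alice's symbols $\widetilde X$. By the data processing inequality, the key is therefore also secret against $\widetilde Z$. This completes the proof of Theorem~\ref{thm:phase}.

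\section{Model 1: Finite Sources}\label{sec:finite}

\subsection{Secret-key generation model}

Let $\cX$, $\cY$, and $\cZ$ be finite. We fix a distribution $p_{XY}$ with positive marginals, under which $X$ and $Y$ are dependent, and we let Eve's channel $W\triangleq p_{Z|XY}$ vary. A channel is described by the numbers $W(z|x,y)$ for all outputs $z$ but one. The terms \emph{open} and \emph{almost every} refer to the usual topology and to Lebesgue measure in these coordinates.

\subsection{Generic positivity}

\begin{thm}\label{thm:finite}
Consider Model~1.
\begin{enumerate}[(i)]
\item If $|\cZ|\leq|\cX|+|\cY|-3$, there is a nonzero polynomial $\Phi$ such that $\CW>0$ whenever $\Phi(W)\neq0$. In particular, $\CW>0$ on an open dense set of channels of full measure.
\item If $|\cZ|\geq(|\cX|-1)(|\cY|-1)+1$ and $p_{XY}$ has full support, then $\CW=0$ on a nonempty open set of channels.
\end{enumerate}
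\end{thm}
\begin{proof}
See Section~\ref{sec:prooffinite} for (i) and Appendix~\ref{app:finite} for (ii).
\end{proof}

When $|\cX|=2$, the two conditions read $|\cZ|\leq|\cY|-1$ and $|\cZ|\geq|\cY|$. The threshold is thus exact for a binary terminal.

\begin{cor}\label{cor:binary}
Let $X$ be binary and let $p_{XY}$ have full support. Then $\CW>0$ for almost every channel $W$ if and only if $|\cZ|<|\cY|$.
\end{cor}

Almost every $p_{XY}$ has full support and is not a product. Theorem~\ref{thm:finite} and Fubini's theorem therefore give the following statement.

\begin{cor}\label{cor:equal}
If $|\cX|=|\cY|=|\cZ|=d\geq3$, almost every distribution $p_{XYZ}$ has positive secret-key capacity. This is false for $d=2$.
\end{cor}

For equal alphabets, the condition can be read from the pairwise marginals. We view them as matrices $P_{XY}$, $P_{XZ}$, and $P_{YZ}$.

\begin{cor}\label{cor:matrix}
Assume that $P_{XZ}$ and $P_{YZ}$ are square and invertible. If $M\triangleq P_{XZ}^{-1}P_{XY}(P_{YZ}^{T})^{-1}$ is not symmetric, then $\CW>0$.
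\end{cor}
\begin{proof}
Both $Mp_Z$ and $M^Tp_Z$ are the all-one vector, so that $(M-M^T)p_Z=0$. There are thus real vectors $t_1$ and $t_2$, each with zero sum, such that $t_1^TMt_2\neq t_2^TMt_1$. Let $t\triangleq t_1+it_2$, $a\triangleq(P_{XZ}^T)^{-1}t$, and $b\triangleq(P_{YZ}^T)^{-1}t$. Then
\[
\E[a\mathbf 1\{Z=z\}]=t(z)=\E[b\mathbf 1\{Z=z\}]
\]
for all $z$, both functions are centered, and $\E[a\bar b]=t^TM\bar t$ is not real. Theorem~\ref{thm:phase} applies.
\end{proof}

The keys of Theorem~\ref{thm:finite} cannot all be detected with a bounded number of copies. Recall from~\cite{Gohari20} that $\CW>0$ if and only if, for some $n$, there are disjoint nonempty sets $\mathcal A_1,\mathcal A_2\subset\cX^n$ and disjoint nonempty sets $\mathcal B_1,\mathcal B_2\subset\cY^n$ such that
\begin{equation}\label{eq:ggk}
\sum_{z\in\cZ^n}\sqrt{p_{11}(z)p_{22}(z)}>\sqrt{p_{12}\,p_{21}},
\end{equation}
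where $p_{ij}(z)\triangleq\mathbb P[X^{1:n}\in\mathcal A_i,Y^{1:n}\in\mathcal B_j,Z^{1:n}=z]$ and $p_{ij}\triangleq\sum_zp_{ij}(z)$.

\begin{cor}\label{cor:copies}
Let $|\cX|=|\cZ|=2$ and $|\cY|=3$. For every $n_0$, there is a nonempty open set of sources on which~\eqref{eq:ggk} fails for all $n\leq n_0$ and all choices of sets, although $\CW>0$ for almost every source in this set.
\end{cor}
\begin{proof}
When $X$ and $Y$ are independent and uniform and $Z=X$, the left side of~\eqref{eq:ggk} is zero and the right side is positive. There are finitely many choices of sets with $n\leq n_0$, so that~\eqref{eq:ggk} fails for all of them in a neighborhood of this source. Theorem~\ref{thm:finite}(i) applies because $|\cX|+|\cY|-3=2$.
\end{proof}

\subsection{Analysis: Proof of Theorem~\ref{thm:finite}(i)}\label{sec:prooffinite}

\subsubsection{Preliminary result}
The following lemma is also used for Model~2.

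\begin{lem}\label{lem:generic}
\begin{enumerate}[(i)]
\item Let $\Omega$ be a nonzero alternating bilinear form on $\R^d$, and let $k\leq d-2$. There is a nonzero polynomial $\Psi$ on $\R^{k\times d}$ such that, whenever $\Psi(L)\neq0$, there are $w_1,w_2\in\ker L$ with $\Omega(w_1,w_2)\neq0$.
\item Let $Q$ be a nonzero real quadratic form on $\C^d\cong\R^{2d}$, and let $k\leq d-1$. There is a nonzero real polynomial $\Psi$ on $\C^{k\times d}\cong\R^{2kd}$ such that, whenever $\Psi(L)\neq0$, there is $w\in\ker L$ with $Q(w)\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a basis $e_1,\ldots,e_d$ with $\Omega(e_1,e_2)\neq0$ in case (i), and with $Q(e_1)\neq0$ in case (ii). In this basis, let $L_1$ be the square matrix formed by the last $k$ columns of $L$. For $j\leq d-k$, define
\[
w_j\triangleq\det(L_1)\,e_j-\begin{bmatrix}0\\\operatorname{adj}(L_1)Le_j\end{bmatrix}.
\]
The vector $w_j$ is polynomial in $L$, satisfies $Lw_j=0$, and equals $e_j$ when $L=[\,0\;\;I_k\,]$. Take $\Psi\triangleq\Omega(w_1,w_2)$ in case (i) and $\Psi\triangleq Q(w_1)$ in case (ii).
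\end{proof}

Let $\mathcal E$ be the space of pairs $(a,b)$ of centered real functions on $\cX$ and $\cY$. Its dimension is $d\triangleq|\cX|+|\cY|-2$. We distinguish two cases.

\subsubsection{Sources with a common part}
Assume that $a(X)=b(Y)$ almost surely for some nonzero $(a,b)\in\mathcal E$. If all entries of $W$ are positive, then $a(X)$ is not a function of $Z$. Hence
\[
\E\big[(\E[a+b|Z])^2\big]=4\,\E\big[(\E[a|Z])^2\big]<4\,\E[a^2]=4\,\E[ab].
\]
This is~\eqref{eq:second} with $n=1$, and the last two steps of Section~\ref{sec:analysis} give $\CW>0$. We take for $\Phi$ the product of all entries of $W$.

\subsubsection{Sources without a common part}
Assume now that the map $(a,b)\mapsto a(X)-b(Y)$ is injective on $\mathcal E$. Let $k\triangleq|\cZ|-1\leq d-2$ and label the outputs $1,\ldots,k+1$. Define $L_W:\mathcal E\to\R^k$ by
\[
\big(L_W(a,b)\big)_z\triangleq\sum_{x,y}p_{XY}(x,y)W(z|x,y)\big(a(x)-b(y)\big).
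\]
Since $a-b$ is centered, $(a,b)\in\ker L_W$ if and only if $\E[a|Z]=\E[b|Z]$. The map $W\mapsto L_W$ is linear in the coordinates $W(z|x,y)$, $z\leq k$. By the injectivity assumption, it is onto the space of all linear maps from $\mathcal E$ to $\R^k$ when these coordinates range over all real values. Consider the alternating form
\[
\Omega\big((a_1,b_1),(a_2,b_2)\big)\triangleq\E[a_2b_1]-\E[a_1b_2].
\]
It is nonzero, because $X$ and $Y$ are dependent. Let $\Psi$ be given by Lemma~\ref{lem:generic}(i). Then $\Phi(W)\triangleq\Psi(L_W)$ is a nonzero polynomial.

If $\Phi(W)\neq0$, there are $(a_1,b_1)$ and $(a_2,b_2)$ in $\ker L_W$ on which $\Omega$ does not vanish. The functions $a\triangleq a_1+ia_2$ and $b\triangleq b_1+ib_2$ satisfy $\E[a|Z]=\E[b|Z]$ and
\[
\im\E[a\bar b]=\E[a_2b_1]-\E[a_1b_2]\neq0.
\]
Theorem~\ref{thm:phase} gives $\CW>0$.

\section{Model 2: Gaussian Vector Sources}\label{sec:gauss}

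\subsection{Secret-key generation model}

Let $\F$ be $\R$ or $\C$. The pair $S\triangleq(X,Y)$ is a centered Gaussian vector in $\F^{d_X}\times\F^{d_Y}$, circularly symmetric if $\F=\C$, with a positive definite covariance matrix $\Sigma$. Let $d\triangleq d_X+d_Y$ and
\[
\Gamma\triangleq\Sigma^{-1}=\begin{bmatrix}\Gamma_{XX}&\Gamma_{XY}\\\Gamma_{XY}^*&\Gamma_{YY}\end{bmatrix}.
\]
The density of $S$ is proportional to $\exp(-\nu s^*\Gamma s)$, with $\nu\triangleq1/2$ for $\F=\R$ and $\nu\triangleq1$ for $\F=\C$. We assume that $X$ and $Y$ are dependent, that is, $\Gamma_{XY}\neq0$. Eve observes
\[
Z\triangleq LS+V,\qquad L\in\F^{d_Z\times d},
\]
where $V$ is an independent Gaussian vector of the same kind, with an arbitrary covariance matrix $\Sigma_V\succeq0$. Every jointly Gaussian (circularly symmetric) triple with $\Sigma\succ0$ has this form. The complex model describes, for instance, channel gains measured with several antennas~\cite{Ye10}.

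\subsection{Generic positivity}

We first characterize the matrices $L$ against which a key exists at every noise level. Vectors of $\C^d$ are split as $w=(x,y)$ with $x\in\C^{d_X}$ and $y\in\C^{d_Y}$.

\begin{thm}\label{thm:exact}
Consider Model~2 and fix $L$. The following statements are equivalent.
\begin{enumerate}[(a)]
\item $\CW>0$ for every $\Sigma_V\succeq0$.
\item $\CW>0$ for $\Sigma_V=0$.
\item There is $w=(x,y)\in\C^d$ such that $Lw=0$ and $x^*\Gamma_{XY}y\notin[0,\infty)$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (a) implies (b). We show that (c) implies (a) in Section~\ref{sec:proofgauss}, and that (b) implies (c) in Appendix~\ref{app:exact}.
\end{proof}

\begin{thm}\label{thm:gauss}
Consider Model~2. Let $d^\star\triangleq d_X+d_Y-1$ if $\F=\C$, and $d^\star\triangleq d_X+d_Y-2$ if $\F=\R$.
\begin{enumerate}[(i)]
\item If $d_Z\leq d^\star$, then for almost every $L$, we have $\CW>0$ for every $\Sigma_V\succeq0$.
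\item If $d_Z>d^\star$, there is a nonempty open set of matrices $L$ for each of which $\CW=0$ whenever $\Sigma_V$ is small enough.
\end{enumerate}
\end{thm}
\begin{proof}
See Section~\ref{sec:proofgauss} for (i) and Appendix~\ref{app:open} for (ii).
\end{proof}

\begin{ex}\label{ex:super}
Let $X$ and $Y$ be complex scalars with $\E[X\bar Y]>0$, and let Eve observe the superposition $Z=X+e^{i\phi}Y$ without noise. Here $\Gamma_{XY}<0$, and $\ker L$ is spanned by $(-e^{i\phi},1)$, for which $x^*\Gamma_{XY}y=|\Gamma_{XY}|e^{-i\phi}$. By Theorem~\ref{thm:exact}, $\CW=0$ for $\phi=0$, and $\CW>0$ for every other $\phi\in(-\pi,\pi]$, however weak the correlation between $X$ and $Y$.
\end{ex}

\subsection{Analysis: Proof of achievability for Theorems~\ref{thm:exact} and~\ref{thm:gauss}}\label{sec:proofgauss}

\subsubsection{Local filtering}
Assume (c), and let $\tau>0$. For each sample, Alice announces a flag that equals $1$ with probability $\exp(-\nu\tau\|X\|^2)$, and Bob announces a flag that equals $1$ with probability $\exp(-\nu\tau\|Y\|^2)$. Let $T$ be the product of the two flags. Given $T=1$, the vector $S$ is centered Gaussian with covariance
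\[
\Sigma_\tau\triangleq(\Gamma+\tau I)^{-1}=\tau^{-1}I-\tau^{-2}\Gamma+O(\tau^{-3}),
\]
and we still have $Z=LS+V$ with the same independent noise. We write $\E_\tau$ for the expectation given $T=1$.

\subsubsection{Choice of the functions}
Define $u$ and $v$ by $(u,-v)\triangleq(\Gamma+\tau I)w$, and let $a\triangleq u^*X$ and $b\triangleq v^*Y$. Then
\[
\E_\tau\big[Z\,\overline{(a-b)}\big]=L\Sigma_\tau(\Gamma+\tau I)w=Lw=0.
\]
By joint Gaussianity, $a-b$ is independent of $Z$ given $T=1$, so that $\E_\tau[a|Z]=\E_\tau[b|Z]$. Moreover, $u=\tau x+O(1)$ and $v=-\tau y+O(1)$, whence
\[
\E_\tau[a\bar b]=u^*\big(-\tau^{-2}\Gamma_{XY}+O(\tau^{-3})\big)v=x^*\Gamma_{XY}y+O(\tau^{-1}).
\]
Since $[0,\infty)$ is closed, $\E_\tau[a\bar b]\notin[0,\infty)$ for $\tau$ large enough. Consider the source in which all three parties also observe the two flags. The functions $Ta$ and $Tb$ satisfy the hypotheses of Theorem~\ref{thm:phase} for this source, which proves (a).

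\subsubsection{Generic matrices}
If $\F=\C$ and $d_Z\leq d-1$, apply Lemma~\ref{lem:generic}(ii) to $Q(w)\triangleq\im(x^*\Gamma_{XY}y)$. If $\F=\R$ and $d_Z\leq d-2$, apply Lemma~\ref{lem:generic}(i) to
\[
\Omega(w_1,w_2)\triangleq x_1^T\Gamma_{XY}y_2-x_2^T\Gamma_{XY}y_1,
\]
which equals $\im(x^*\Gamma_{XY}y)$ for $w=w_1+iw_2$. Both forms are nonzero because $\Gamma_{XY}\neq0$. Hence (c) holds for almost every $L$, which proves Theorem~\ref{thm:gauss}(i).

\section{Application to Multiterminal Key Generation}\label{sec:multi}

Suppose now that $m$ terminals observe $X_1,\ldots,X_m$ and must all agree on one key, secret from Eve in the sense of Definition~\ref{def:cap}~\cite{Csiszar04}. In the finite case, Eve observes $(X_1,\ldots,X_m)$ through a channel. In the Gaussian case, the terminals' covariance matrix is positive definite, and she observes a linear function of all their vectors plus Gaussian noise. Join terminals $i$ and $j$ by an edge if $X_i$ and $X_j$ are dependent and their sizes satisfy the condition of Theorem~\ref{thm:finite}(i) or Theorem~\ref{thm:gauss}(i), respectively.

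\begin{cor}\label{cor:multi}
If this graph is connected, the multiterminal secret-key capacity is positive for almost every channel of Eve in the finite case, and for almost every measurement matrix and every noise covariance in the Gaussian case.
\end{cor}
\begin{proof}
Fix an edge $\{i,j\}$. In the finite case, the induced channel from $(X_i,X_j)$ to $Z$ is a surjective linear function of Eve's channel, on the support of $(X_i,X_j)$. In the Gaussian case, regressing the other terminals on $(X_i,X_j)$ gives an instance of Model~2 whose matrix is a surjective linear function of Eve's matrix. In both cases, the preimage of a null set is null. Hence, almost surely, the two ends of every edge can generate a key at a positive rate.

Choose a rooted spanning tree, and give each of its edges $e$ its own block of samples. On this block, the parent, acting as Alice, and the child generate a key $K_e\in\mathcal K$, where $\mathcal K$ is the same group for all edges. Let $O_e$ be Eve's view of the block. The root draws a uniform $K\in\mathcal K$. Proceeding away from the root, each parent announces the sum of $K_e$ and its own estimate of $K$. All terminals recover $K$ with probability tending to one.

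Given $O_e$, the key $K_e$ is independent of $K$, of the other blocks, and of the earlier announcements. By the chain rule, the total leakage about $K$ is therefore at most $\sum_e\big(\log|\mathcal K|-H(K_e|O_e)\big)$, which tends to zero.
\end{proof}

\section{Conclusion}

We have shown that an eavesdropper whose observation is smaller than an explicit threshold can prevent key generation only on a set of channels of measure zero. To do so, she must make the correlation between Alice and Bob real and nonnegative on all pairs of functions that she estimates identically. This requirement contains equality constraints, which accuracy alone does not enforce. The threshold is exact for Gaussian vectors and for a binary terminal, and a fixed preprocessing step brings all the sources concerned within reach of existing polar codes.

For finite sources with $|\cX|\geq3$ and $|\cY|\geq3$, the range $|\cX|+|\cY|-2\leq|\cZ|\leq(|\cX|-1)(|\cY|-1)$ remains open. Its smallest instance is $|\cX|=|\cY|=3$ and $|\cZ|=4$. It would also be useful to know how fast the capacity tends to zero near the exceptional set.

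\appendices

\section{Proof of Theorem~\ref{thm:finite}(ii)}\label{app:finite}

By symmetry, assume that $r\triangleq|\cX|\leq t\triangleq|\cY|$, and let $s\triangleq(r-1)(t-1)+1\geq t$. It suffices to treat $|\cZ|=s$. Indeed, for larger alphabets, Eve may merge the surplus outputs with the last one, and merging is a continuous surjection between the sets of channels. We write $P$ for the $r\times t$ matrix of $p_{XY}$, which has positive entries and rank at least two. The dimension count below is the one that governs typical ranks of real tensors~\cite{Friedland12}.

\subsection{A stable decomposition of $P$}

Call a family of nonzero matrices $R_k=\alpha_k\beta_k^T$, $k\in\llbracket1,s\rrbracket$, \emph{transversal at $j$} if
\begin{equation}\label{eq:trans}
\operatorname{span}\{R_1,\ldots,R_s\}+\mathcal T_j=\R^{r\times t},
\end{equation}
where $\mathcal T_j\triangleq\{\alpha_j\beta^T+\alpha\beta_j^T:\alpha\in\R^r,\beta\in\R^t\}$. Equivalently, the images of the $s-1$ matrices $R_k$, $k\neq j$, are linearly independent in the space
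\[
\mathcal Q_j\triangleq(\R^r/\R\alpha_j)\otimes(\R^t/\R\beta_j),
\]
whose dimension is $s-1$. Condition~\eqref{eq:trans} says that a matrix whose entries are polynomial in the $\alpha_k$ and $\beta_k$ has full rank. It is unchanged if the $R_k$ are rescaled.

\begin{lem}\label{lem:decomp}
There are rank-one matrices $R_1,\ldots,R_s$ with positive entries that sum to $P$ and are transversal at every $j$.
\end{lem}
\begin{proof}
Since $P$ has rank at least two, the columns of $PB^{-1}$ are pairwise linearly independent for a generic $t\times t$ matrix $B$. Choose such a $B$ with positive entries, so close to the identity that $PB^{-1}$ has positive entries. For $k\leq t$, let $\alpha_k$ be the $k$-th column of $PB^{-1}$ and let $\beta_k^T$ be the $k$-th row of $B$. Then $P=\sum_{k\leq t}\alpha_k\beta_k^T$.

We claim that, for each $j$, some choice of the remaining vectors $(\alpha_k,\beta_k)_{k>t}$ makes the family transversal at $j$. Since $\mathcal Q_j$ is spanned by images of rank-one matrices, it suffices to make the images of $\alpha_k\beta_k^T$, for $k\leq t$ and $k\neq j$, linearly independent. The free terms can then complete them to a basis.

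If $j\leq t$, the vectors $\beta_k$ with $k\leq t$ and $k\neq j$ form a basis modulo $\beta_j$, and the corresponding $\alpha_k$ are nonzero modulo $\alpha_j$. The images are thus independent.

If $j>t$, then $r\geq3$. Choose $\beta_j\triangleq\beta_1+\beta_2$, and choose $\alpha_j$ outside the span of $\alpha_1$ and $\alpha_2$ and not proportional to any $\alpha_k$ with $k\leq t$. Modulo $\beta_j$, we have $\beta_2=-\beta_1$, and $\beta_1,\beta_3,\ldots,\beta_t$ form a basis. A linear relation with coefficients $c_k$ therefore forces $c_1\alpha_1-c_2\alpha_2=0$ and $c_k\alpha_k=0$ for $k\geq3$, modulo $\alpha_j$. All the $c_k$ vanish, and the claim follows.

Transversality at $j$ thus holds outside a proper algebraic set of choices of $(\alpha_k,\beta_k)_{k>t}$. We may therefore choose these vectors with positive entries so that it holds for all $j$. For small $\eta>0$, set $R_k\triangleq\eta\alpha_k\beta_k^T$ for $k>t$. For $k\leq t$, set $R_k\triangleq\alpha_k'\beta_k^T$, where $\alpha_k'$ is the $k$-th column of $(P-\sum_{k'>t}R_{k'})B^{-1}$. These matrices sum to $P$. Since $\alpha_k'\to\alpha_k$ as $\eta\to0$, they are positive and transversal at every $j$ for $\eta$ small enough.
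\end{proof}

\subsection{An open set of channels}

Let $G$ be a doubly stochastic $s\times s$ matrix with positive entries, close enough to the identity that all the matrices
\[
P_z\triangleq\sum_k(G^{-1})_{zk}R_k
\]
have positive entries. They sum to $P$, so that $W_0(z|x,y)\triangleq P_z(x,y)/P(x,y)$ is a channel with positive entries. If $g_j$ denotes the $j$-th row of $G$, then $\sum_zg_j(z)P_z=R_j$.

For a channel $W$ and a vector $g\in\R^s$, define the matrix
\[
M_{g,W}(x,y)\triangleq P(x,y)\sum_zg(z)W(z|x,y).
\]
A matrix $M$ with $M(1,1)\neq0$ has rank one if and only if it satisfies the $s-1$ equations
\[
M(x,y)M(1,1)-M(x,1)M(1,y)=0,\qquad x,y\geq2.
\]
At $M=R_j$, the differential of these equations is onto and has kernel $\mathcal T_j$. The matrices $M_{g,W_0}$ range over the span of the $R_k$. By~\eqref{eq:trans}, the differential with respect to $g$ at $(g_j,W_0)$ is therefore onto as well. By the implicit function theorem, there are continuous functions $g_j(W)$, defined for $W$ near $W_0$, such that $g_j(W_0)=g_j$ and $M_{g_j(W),W}$ has rank one.

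The vectors $g_j$ form a basis of $\R^s$ and sum to the all-one vector. Hence, for $W$ close enough to $W_0$, the vectors $g_j(W)$ are positive, and there are coefficients $\mu_j$ close to $1$ such that $\sum_j\mu_jg_j(W)$ is the all-one vector. Then
\[
p_{J|Z}(j|z)\triangleq\mu_j\,g_j(W)(z)
\]
is a channel. For each $j$, the matrix $p_{XYJ}(\cdot,\cdot,j)=\mu_jM_{g_j(W),W}$ has rank one, so that $X$ and $Y$ are independent given $J$. Proposition~\ref{prop:sep} gives $\CW=0$.

\section{Proofs for Model 2 in Section~\ref{sec:gauss}}

In this appendix, a \emph{standard} Gaussian vector has a density proportional to $\exp(-\nu\|\cdot\|^2)$.

\subsection{Proof that (b) implies (c) in Theorem~\ref{thm:exact}}\label{app:exact}

Assume that (c) fails and that $\Sigma_V=0$. Let $\mathcal N\triangleq\ker L\subset\F^d$. The form
\[
q(w,w')\triangleq x^*\Gamma_{XY}y'
\]
takes nonnegative real values on the diagonal of the complex kernel of $L$. It is therefore Hermitian and positive semidefinite on $\mathcal N$. Hence there is an $\F$-linear map $\Theta$ on $\mathcal N$ such that $q(w,w')=(\Theta w)^*(\Theta w')$.

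Let $\mathcal N_X$ and $\mathcal N_Y$ be the projections of $\mathcal N$ on $\F^{d_X}$ and $\F^{d_Y}$. If $w\in\mathcal N$ has $x=0$ or $y=0$, then $q(w,w)=0$, and thus $\Theta w=0$. Consequently, there are linear maps $\Theta_X$ on $\mathcal N_X$ and $\Theta_Y$ on $\mathcal N_Y$ such that $\Theta w=\Theta_Xx=\Theta_Yy$ for all $w\in\mathcal N$. It follows that
\begin{equation}\label{eq:factor}
x^*\Gamma_{XY}y=(\Theta_Xx)^*(\Theta_Yy),\qquad x\in\mathcal N_X,\ y\in\mathcal N_Y.
\end{equation}

Let $X'$ and $Y'$ be the orthogonal projections of $X$ on $\mathcal N_X$ and of $Y$ on $\mathcal N_Y$. With an independent standard Gaussian vector $G$, define
\[
J\triangleq\big(X-X',\ Y-Y',\ \Theta_XX'-\Theta_YY'+G\big).
\]
Apart from $G$, this is a linear function of $S$ that vanishes on $\ker L$. Eve can thus produce $J$ from $Z=LS$.

Given the first two components of $J$, the only factor of the density of $(X',Y')$ that couples the two variables is $\exp(-2\nu\re(x^*\Gamma_{XY}y))$. The only such factor in the likelihood of the third component is $\exp(2\nu\re((\Theta_Xx)^*(\Theta_Yy)))$. These factors cancel by~\eqref{eq:factor}. Hence $X$ and $Y$ are independent given $J$, and $\CW=0$ by Proposition~\ref{prop:sep}.

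\subsection{Proof of Theorem~\ref{thm:gauss}(ii)}\label{app:open}

Suppose that $E\succeq0$ is a $d\times d$ matrix whose upper right block is $-\Gamma_{XY}$ and whose kernel contains $\ker L$. Then $E^{1/2}=ML$ for some matrix $M$. If $\Sigma_V$ is so small that $M\Sigma_VM^*\preceq I$, Eve can add independent Gaussian noise to $MZ$ and obtain $J=E^{1/2}S+G$, with $G$ standard and independent of $S$. Given $J$, the inverse covariance matrix of $S$ is $\Gamma+E$, which is block diagonal. Hence $\CW=0$ by Proposition~\ref{prop:sep}. It remains to find such an $E$ for an open set of matrices $L$.

If $d_Z\geq d$, the injective matrices $L$ form a nonempty open set. We take for $E$ the matrix with diagonal blocks $\|\Gamma_{XY}\|I$ and upper right block $-\Gamma_{XY}$.

The remaining case is $\F=\R$ and $d_Z=d-1$. Consider the matrices $L$ of rank $d-1$ whose kernel is spanned by a vector $w=(x,y)$ with $\kappa\triangleq x^T\Gamma_{XY}y>0$. They form an open set, which is nonempty because $\Gamma_{XY}\neq0$. Define
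\[
E_0\triangleq\begin{bmatrix}\kappa^{-1}\Gamma_{XY}yy^T\Gamma_{XY}^T&-\Gamma_{XY}\\-\Gamma_{XY}^T&\kappa^{-1}\Gamma_{XY}^Txx^T\Gamma_{XY}\end{bmatrix}.
\]
Let $\Pi$ be the orthogonal projection onto the orthogonal complement of the plane spanned by $(x,0)$ and $(0,y)$. This projection is block diagonal, so that $E\triangleq E_0+c\,\Pi$ has the required off-diagonal block for every $c$. Moreover, $Ew=0$.

The subspace $\R(x,0)\oplus\operatorname{range}\Pi$ is a complement of $\R w$. The form $E_0$ takes the value $\kappa>0$ at $(x,0)$, and $\Pi(x,0)=0$. By the Schur complement criterion, $E$ is positive definite on this subspace for $c$ large enough. Since $Ew=0$, we conclude that $E\succeq0$.

\end{document}
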